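# The central limit theorem under arbitrary truncation and censoring

Claude

*Autonomous unpublished manuscript*

In Turnbull's model, a variable with distribution $F$ is sampled only if it falls into a random window. It is then recorded either exactly or as a member of a random set. We prove the central limit theorem, with the efficient variance, for integrals $\int\varphi\,dF_n$ of the self-consistent estimator carried by the exact records. The sample space and the shapes of the sets are arbitrary. No continuity or entropy condition is imposed, and the chance of an exact record may tend to zero. The size of the censoring sets is restricted by one moment condition, whose order is best possible. We also obtain a Donsker theorem on the whole of $\mathbb R^d$.

## 1. Introduction and main results

We study data that are truncated and censored at the same time, by sets of any shape. Let $F$ be an unknown distribution on a standard Borel space $\mathcal X$. In the model of Turnbull (1976), an individual with value $X$ enters the sample only if $X$ lies in a random set $B$, its *window*. The window is recorded. The value is either recorded exactly ($\Delta=1$) or is only known to lie in a set $A\subset B$, its *cell* ($\Delta=0$). Left truncation is the case $B=[Y,\infty)$, $\Delta\equiv1$.

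To include length bias, we allow weights in place of sets. Let $Z_1,\dots,Z_n$ be independent copies of a record $Z$ with values in a standard Borel space. The record contains $\Delta$ and a truncation variable $Y$, and $Z=(Y,\Delta,X)$ if $\Delta=1$. The symbols $P$ and $E$ refer to a sampled individual, and $Ff=\int f\,dF$. The model is

$$P(X\in dx\mid Y)=b_Y(x)F(dx),\qquad P(X\in dx\mid Z)=a_Z(x)F(dx)\ \text{ on }\{\Delta=0\}.\tag{1.1}$$

Here $b_y=b^0_y/Fb^0_y$ and $a_z=a^0_z/Fa^0_z$, where $b^0$ and $a^0$ are known measurable functions with values in $[0,1]$. In Turnbull's model they are the indicators of $B$ and $A$. Thus (1.1) says that truncation and censoring are noninformative. Their distributions are unknown.

With a subscript $l$ referring to the $l$th record, the likelihood of a candidate $F'$ is

$$L(F')=\prod_{\Delta_l=1}F'\{X_l\}\prod_{\Delta_l=0}F'a_l^0\Big/\prod_lF'b_l^0.\tag{1.2}$$

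We let $F'$ range over the distributions that give positive mass to each exactly recorded value and no mass elsewhere. A censored record is *empty* if $a_l$ vanishes at all these values. Empty records are left out of (1.2).

Some restriction on $F'$ is needed. Under left truncation, suppose that the cell of the earliest entrant begins at its entry time. The unrestricted likelihood then keeps increasing as mass is moved to that time; compare Pan and Chappell (1999). Corollary 1.3 gives conditions under which the restriction has no effect.

Write $F'(f\mid Y)=F'(b_Yf)/F'b_Y$. Let $F'(f\mid Z)$ equal $f(X)$ if $\Delta=1$ and $F'(a_Zf)/F'a_Z$ if $\Delta=0$. The stationary points $F_n$ of (1.2) are the solutions of Turnbull's self-consistency equation

$$\sum_{l\text{ not empty}}\{F_n(f\mid Z_l)-F_n(f\mid Y_l)\}=0\qquad\text{for all }f.\tag{1.3}$$

Call a sequence of solutions *nondegenerate* if $\min_lF_nb_l$, taken over the nonempty records, is bounded away from zero in probability. This means that no window probability is underestimated by an unbounded factor.

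Distribution theory for (1.2) has mostly been developed one scheme at a time. For left truncation with truncating distribution $G$, Woodroofe (1985) treated the distribution function. Stute and Wang (2008) proved the central limit theorem (CLT) for $\int\varphi\,dF_n$ under $\int(1+\varphi^2)/G\,dF<\infty$. Their proof, like that of Stute (1995) for right censoring, rests on a product-limit formula. Schemes without such a formula include double censoring (Gu and Zhang, 1993), multiplicative censoring (Vardi and Zhang, 1992), partly interval-censored data (Huang, 1999), prevalent cohorts (Asgharian and Wolfson, 2005) and double truncation (de Uña-Álvarez and Van Keilegom, 2021).

The closest general results are those of van der Vaart (1994) and van der Laan (1996), which concern censoring alone. The restriction to exact values is van der Laan's sieve. He showed, subject to empirical process conditions, that efficiency depends on the cells containing enough exact values. We determine how many are enough, dispense with empirical process conditions, and allow truncation.

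Two quantities govern the result. They are $\pi$ and $T$, defined by

$$P(X\in dx,\ \Delta=1)=\pi(x)F(dx),\qquad T=\frac{(1-\Delta)a_Z(X)+b_Y(X)}{\pi(X)}.\tag{1.4}$$

For a censored record in Turnbull's model, $T$ is within a factor two of $1/(\pi(X)F(A))$. So $n/T$ is roughly the number of exact values to be expected in the cell. Our first two assumptions are as follows.

**(A)** $\int(1+\varphi^2)/\pi\,dF<\infty$.

**(B)** There are $c>0$ and a set $\mathcal Y_0$ of values of $Y$ such that:

- (i) $Fb_y^0\ge c$ and $P(\Delta=1\mid Y=y)\ge c$ for $y\in\mathcal Y_0$;
- (ii) $P(\Delta=1,\,Y\in\mathcal Y_0\mid X)\ge c\,P(Y\notin\mathcal Y_0\mid X)$;
- (iii) if $f(X)=g(Y)$ almost surely on $\{\Delta=1,\,Y\in\mathcal Y_0\}$, then $g(Y)$ is almost surely constant on $\{Y\in\mathcal Y_0\}$.

Assumption (A) is that of Stute and Wang, with $\pi$ in place of $G$. Part (iii) of (B) is an identifiability condition: the exact records must connect the windows. Given (A), assumption (B) is automatic if $Y$ is constant, and also under pure left truncation.

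For bounded $g$, the score of the path $F_t\propto(1+tg)F$, with the law of $Y$ and the censoring mechanism held fixed, is $Sg=F(g\mid Z)-F(g\mid Y)$. Lemma 3.4 shows that the $L^2$-closure of these scores contains a unique $\xi=\xi(Z)$ with

$$E[\xi\,Sg]=\operatorname{Cov}_F(\varphi,g)\qquad\text{for all bounded }g.\tag{1.5}$$

This is the efficient influence function, and $E\xi^2$ is the information bound. Our last assumption is:

**(C)** For some $p\in[2,\infty]$, $\xi\in L^p$ and $ET^{1/2+1/p}<\infty$. If $p>2$, then also $P(Y\in\mathcal Y_0)=1$.

**Theorem 1.1.** *Assume (A), (B) and (C).*

*(a) Equation (1.3) has a solution with probability tending to one, and there is a nondegenerate sequence of solutions.*

*(b) Every nondegenerate sequence of solutions satisfies*

$$\int\varphi\,[dF_n-dF]=\frac1n\sum_{l=1}^n\xi(Z_l)+o_P(n^{-1/2}).$$

*In particular, $n^{1/2}\int\varphi\,[dF_n-dF]\to\mathcal N(0,E\xi^2)$ in distribution.*

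*(c) Suppose that $Y$ is constant, or that there is no censoring, or that the windows are half-lines $[Y,\infty)$ and the cells are intervals. Then every solution maximizes (1.2), and every sequence of solutions is nondegenerate.*

***Remark 1.1.*** Outside the cases in (c), we do not prove that degenerate solutions are absent. If $P(Y\in\mathcal Y_0)=1$, they can be avoided by a rule that uses only the data. Take any solution for which $\min_lF_nb_l^0$ is at least half its supremum over all solutions. By (a), this choice is nondegenerate.

The moment order in (C) cannot be lowered for any $p$.

**Theorem 1.2.** *Let $2\le p\le\infty$ and $0<r<1/2+1/p$. There are a function $\varphi$ and a model with interval cells and no truncation such that (A) and (B) hold, $\xi\in L^p$ and $ET^r<\infty$, but $n^{1/2}\int\varphi\,[dF_n-dF]$ is not bounded in probability.*

For $p=\infty$, condition (C) allows an effective number of cells of order $o(n^{1/2})$. This agrees with Zeng et al. (2024), who study outcomes missing at random within $d$ categories. They show that the minimax error there is at least of order $d/(n\log n)$.

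Condition (C) can often be checked without computing $\xi$.

**Corollary 1.1.** *Under (A) and (B), the conclusions of Theorem 1.1 hold in each of the following cases:*

- *(i) $ET<\infty$.*
- *(ii) $ET^r<\infty$ for all $r<1$, $P(Y\in\mathcal Y_0)=1$, $P(\Delta=1\mid X)$ is bounded away from zero, and $\int(1+|\varphi|^q)\pi^{1-q}dF<\infty$ for some $q>2$.*
- *(iii) $ET^{1/2}<\infty$, there is no truncation, $\inf\pi>1/2$, and $\varphi$ is bounded.*

**Corollary 1.2.** *Let $\mathcal X=\mathbb R^d$, and assume $\int dF/\pi<\infty$, (B) and $ET<\infty$. For a nondegenerate sequence, the process $n^{1/2}(F_n(x)-F(x))$ converges weakly in $\ell^\infty(\mathbb R^d)$ to a centered Gaussian process.*

**Corollary 1.3.** *Let $Y$ be constant, $b>0$, $\int dF/\pi<\infty$ and $ET<\infty$. Suppose that the functions $Z\mapsto(1-\Delta)a_Z(x)/b(x)$, $x\in\mathcal X$, form a Glivenko–Cantelli class, and that the supremum of their means is less than one. Then, with probability tending to one, no record is empty and $F_n$ is the unique maximizer of (1.2) among all distributions on $\mathcal X$.*

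The proof of Theorem 1.1 conditions on the exact values. The remaining data then behave almost like a sample from a model in which $F$ is replaced by an inverse-probability-weighted empirical measure. Lemma 3.2 controls the sampling error uniformly over all reweightings of this measure. Equation (1.3) is then used twice, first to obtain a rate and then to obtain the representation.

Lemma 3.2 uses the PAC-Bayesian smoothing device; see Audibert and Catoni (2011). Working on the sample points to avoid entropy conditions has a precedent in entropic transport with bounded costs; see Rigollet and Stromme (2022) and González-Sanz and Hundrieser (2023).

## 2. Examples

**Turnbull's scheme.** In the population, let $X$ be independent of $(B,A_1,\dots,A_N)$, where the $A_j$ are disjoint subsets of $B$ and $N$ is random. A value in $A_j$ is reported as $A_j$, and any other value in $B$ is reported exactly. Write $P_0$ and $E_0$ for the population law and expectation, and put $\alpha=P_0(X\in B)$. Then $\pi(x)=\alpha^{-1}P_0(x\in B\setminus\bigcup_jA_j)$ and

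$$ET=\alpha^{-1}E_0\Big[F(1/\pi\mid B)+\sum_{j\le N}F(1/\pi\mid A_j)\Big],\tag{2.1}$$

where null sets contribute zero.

This is finite if $\inf\pi>0$ and $E_0N<\infty$. It is also finite under (A) alone if the $F$-masses of the windows and cells are bounded away from zero. In either case, (A) and (B) give the CLT. This covers doubly truncated, partly interval-censored data and their multivariate versions.

**Left truncation.** Here $N=0$ and $\pi=G/\alpha$. Since $\pi$ is nondecreasing, (2.1) is at most $\alpha^{-1}\int dF/\pi$. Choose $y_0$ with $G(y_0)>0$ and $F[y_0,\infty)>0$. Then (B) holds with $\mathcal Y_0=(-\infty,y_0]$. For (iii), note that $X$ and $Y$ are independent given $Y\le y_0\le X$. Thus Corollary 1.1(i) contains the CLT of Stute and Wang (2008), under their moment conditions.

**Censoring by arbitrary sets.** Let $B=\mathcal X$, $\inf\pi>0$ and $E_0N<\infty$. The CLT then holds for every $F$ and every $\varphi$ with $\int\varphi^2dF<\infty$, as it does for a sample mean. The cells may be arbitrarily small. This includes double censoring and the middle censoring of Jammalamadaka and Mangalam (2003), when $\inf\pi>0$. For intervals or rectangles, the functions in Corollary 1.3 form a VC class with integrable envelope $(1-\Delta)/F(A)$. The result then applies to the unrestricted maximum likelihood estimator.

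**Prevalent cohorts.** Let $F$ be carried by a bounded interval $(0,\tau]$ and have mean $m$. Under stationary incidence with residual censoring time $D$, we have $b(x)=x/m$, the cells are $(v,\tau]$, and

$$\pi(x)=m^{-1}\int_0^xP(D>v)\,dv.$$

The censored times have subdensity $P(D\le v)(1-F(v))/m$. If $P(D>0)>0$, then $\pi(x)\asymp x$ and $ET\le\int b^2/\pi\,dF+(\tau/m)\int dF/\pi$. So the CLT holds whenever $\int(1+\varphi^2(x))x^{-1}F(dx)<\infty$, however heavy the censoring. Asgharian and Wolfson (2005) treat the length-biased distribution function for continuous $F$, under a smallness condition on the censoring.

The theorem needs exact records, so it does not cover current status data. Right censoring with $\pi$ decreasing continuously to zero gives $ET=\infty$. There we need $p>2$, and results specific to the Kaplan–Meier estimator can be sharper.

## 3. Proofs

The letter $C$ denotes constants that do not depend on $n$, and "w.h.p." means with probability tending to one. Let $P_n$ be the empirical measure of the records, and let $P_n'$ be its restriction to the nonempty records. Let $\nu$ be the law of $Y$, let $Q$ be the law of $Z$ restricted to $\{\Delta=0\}$, and put $\mu=\pi F$. Set

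$$s=\tfrac12+\tfrac1p,\qquad \varepsilon_n=n^{-1}+E\min\{T/n,(T/n)^s\}.$$

Then $\varepsilon_n=O(n^{-1})$ if $p=2$. By dominated convergence, $\varepsilon_n=o(n^{-s})$ if $p>2$.

We measure errors by the convex function $H(x)=\sqrt{1+x^2}-1$. It satisfies

$$\tfrac13(x^2\wedge|x|)\le H(x)\le x^2\wedge|x|,\qquad H(x+y)\le C\{H(x)+H(y)\}.$$

Disintegrate the law of $(X,Z)$ as $F(dx)\Pi(x,dz)$, and define the finite measures

$$\tilde F=\frac1n\sum_{i=1}^n\frac{\Delta_i}{\pi(X_i)}\delta_{X_i},\qquad\tilde P(dx,dz)=\tilde F(dx)\Pi(x,dz).$$

Then $E\tilde P=P$ and $\tilde F1\to1$ in probability.

Throughout, $(V,k,R)$ stands for either $(Z,a_Z,Q)$ or $(Y,b_Y,\nu)$. By (1.1), the distribution of $V$ under $\tilde P$ is $\tilde Fk\,dR$, where for $V=Z$ this refers to the censored records. Also by (1.1), the conditional expectation of $u(X)$ given $V$ under $\tilde P$ is

$$u_V=\tilde F(u\mid V),$$

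with $0/0=0$. Put $\mathcal E(u)=\tilde PH(u_Z)$. By Jensen's inequality, and by restriction to $\{\Delta=1\}$,

$$\tilde PH(u_Y)\le\mathcal E(u),\qquad\frac1n\sum_i\Delta_iH(u(X_i))\le\mathcal E(u).\tag{3.1}$$

Finally, let $K_i=\Delta_ik(X_i)/(n\pi(X_i))$, so that $\tilde Fk=\sum_iK_i$. For nondecreasing $\chi\ge0$, (1.1) gives

$$\iint\chi(k/\pi)\,k\,dF\,dR\le E\chi(T).\tag{3.2}$$

The first lemma shows that $\tilde F$ is accurate on most cells and windows.

**Lemma 3.1.** *(a) For any nonrandom $f(x,v)$ with $|f|\le1$,*

$$E\int\sum_iH(K_i)\,dR\le\varepsilon_n,\qquad E\int H\big((\tilde F-F)(kf)\big)\,dR\le C\varepsilon_n.$$

*(b) The proportion of empty records is $O_P(\varepsilon_n)$.*

*(c) If $ET<\infty$, then the maximum of $|\tilde Fk-1|+\sum_iK_i^2$ over the sampled cells and windows is $o_P(1)$.*

**Proof.** The first expectation is at most $\iint\min\{k/(n\pi),1\}k\,dF\,dR\le\varepsilon_n$. For independent $W_i$, splitting at $|W_i|=1$ and using $H(x+y)\le x^2+|y|$ gives

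$$EH\Big(\sum(W_i-EW_i)\Big)\le2\sum E(W_i^2\wedge|W_i|).$$

This proves (a).

A censored record is empty only if $\tilde Fa=0$, with $\tilde F$ computed from the other $n-1$ records. By (a) with $f=1$, this has probability at most $C\varepsilon_n$. This proves (b).

For (c), consider the $l$th record. Its own summand $K_l$ is at most $\max_jT_j/n=o_P(1)$. Given $Z_l$, the other summands are independent, with total mean $1-1/n$. Fix $J$, and split each of them according to whether $nK_i\le J$.

The small parts have sum of squares at most $J^2/n$. By Hoeffding's inequality, their sum deviates from its mean by more than $\eta$ with exponentially small probability. By (3.2), the large parts have expected sum of squares at most $n^{-1}E[T;T>J]$. The inequalities of Chebyshev and Markov, and a union bound over $l$, show that the maximum exceeds $4\eta$ with probability at most $C_\eta E[T;T>J]+o(1)$. Let $J\to\infty$. □

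The next lemma takes the place of a Donsker condition. Let $\mathcal G$ be generated by the indicators $\Delta_l$ and the exact values.

**Lemma 3.2.** *(a) If $g(z)$ is a $\mathcal G$-measurable random function with $|g|\le1$, then*

$$|(P_n-\tilde P)g|\le\tilde Pg^2+O_P(\varepsilon_n).$$

*(b) Let $\psi\in C^2(\mathbb R)$ satisfy $\psi(0)=0$, with $\psi,\psi',\psi''$ bounded. Let $f=f_n$ be nonrandom with $|f|\le1$, and fix $\delta>0$. Then, for all $u$ simultaneously,*

$$\big|(P_n-\tilde P)[f_V\,\psi(u_V)]\big|\le\delta\,\mathcal E(u)+O_P(\varepsilon_n),$$

*where the last term does not depend on $u$.*

**Proof.** Given $\mathcal G$, the records are independent. The measure $\bar P=E[P_n\mid\mathcal G]$ equals $\tilde P$ on the exact records and $c_nQ$ on the censored ones, where $c_n=1+O_P(n^{-1/2})$. We work on the event $|c_n-1|\le1/4$. By Lemma 3.1,

$$D_n=\int H(\tilde Fa-c_n)\,dQ=O_P(\varepsilon_n).$$

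For $|g|\le1$ and $0<\lambda\le1$,

$$|(\bar P-\tilde P)g|\le\lambda\tilde Pg^2+CD_n/\lambda.\tag{3.3}$$

Indeed, put $x=\tilde Fa-c_n$. If $|x|\le1/4$, then $\tilde Fa\ge1/2$ and $|xg|\le\lambda g^2/2+x^2/(2\lambda)$. Otherwise, $|xg|\le CH(x)$. In particular, (3.3) gives $\bar Pg\le2\tilde Pg+CD_n$ when $0\le g\le1$.

Since $e^x\le1+x+x^2$ for $|x|\le1$, conditional independence and (3.3) yield

$$E\big[e^{n\lambda W(g)}\mid\mathcal G\big]\le1,\qquad W(g)=(P_n-\tilde P)g-3\lambda\tilde Pg^2-CD_n/\lambda.\tag{3.4}$$

Markov's inequality, applied to $\pm g$ with $\lambda=1/3$, proves (a).

For (b), we may assume $|\psi|,|\psi'|,|\psi''|\le1$. If $V=Z$, the exact records contribute equally to $P_n$ and $\tilde P$, so we set all functions below equal to zero on them. Regard $u$ as a vector indexed by the exact records. Put

$$q_i=K_i/\tilde Fk,\qquad\omega=\sum_iq_i^2\le1,\qquad g_u=f_V\,\psi\Big(\sum_iq_iu_i\Big).$$

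If $\tilde Fk\ge1/2$, then $\omega\tilde Fk\le\sum_i(2K_i^2\wedge K_i)$. Otherwise, $\omega\tilde Fk\le CH(\tilde Fk-1)$. Hence $\tilde P\omega=O_P(\varepsilon_n)$ by Lemma 3.1. By (3.3), the same holds for $\bar P\omega$, and therefore for $P_n\omega$.

Let $\gamma$ have independent centered Laplace coordinates with scale $\sigma\ge1$. Then $\sum q_i\gamma_i$ has mean zero and variance $2\sigma^2\omega$. Taylor's formula gives

$$|E_\gamma g_{u+\gamma}-g_u|\le\sigma^2\omega,\qquad E_\gamma g_{u+\gamma}^2\le2g_u^2+4\sigma^2\omega.$$

By (3.1), the Kullback–Leibler divergence of the law of $u+\gamma$ from that of $\gamma$ is

$$\sum_i\big(e^{-|u_i|/\sigma}-1+|u_i|/\sigma\big)\le Cn\,\mathcal E(u)/\sigma.$$

The Donsker–Varadhan inequality therefore gives, for every $u$,

$$n\lambda\,E_\gamma W(g_{u+\gamma})\le Cn\,\mathcal E(u)/\sigma+\log E_\gamma e^{n\lambda W(g_\gamma)}.$$

The last term is free of $u$. By (3.4) and Fubini's theorem, it is bounded above in probability. Also $\tilde Pg_u^2\le C\mathcal E(u)$ by (3.1). For fixed $\lambda$ and $\sigma$, we conclude that

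$$(P_n-\tilde P)g_u\le C\big(\lambda+(\lambda\sigma)^{-1}\big)\mathcal E(u)+O_P(\varepsilon_n).$$

Choose $\lambda$ small and then $\sigma$ large, and repeat the argument with $-\psi$. □

Next we turn (B) into a Poincaré inequality that survives sampling.

**Lemma 3.3.** *There are $c_1>0$ and random sets $\mathcal Y_n\subset\mathcal Y_0$, with $\nu(\mathcal Y_0\setminus\mathcal Y_n)=O_P(n^{-1})$, such that the following statements hold w.h.p. First, $c_1\le\tilde Fb_y\le C$ for all $y\in\mathcal Y_n\cup\{Y_1,\dots,Y_n\}$. Second, for all $f$ and all $g\in L^2(\nu)$ with $\int_{\mathcal Y_n}g\,d\nu=0$,*

$$\int_{\mathcal Y_n}g^2d\nu\le C\tilde P\big[\Delta(f(X)-g(Y))^2;\ Y\in\mathcal Y_n\big].\tag{3.5}$$

*Under (A) and (B) alone, (3.5) holds with $P$ and $\mathcal Y_0$ in place of $\tilde P$ and $\mathcal Y_n$.*

**Proof.** For $y\in\mathcal Y_0$, put $e_y(x)=b_y(x)P(\Delta=1\mid X=x,Y=y)$, and let $\pi_0=\int_{\mathcal Y_0}e_y\,\nu(dy)$. By (B), outside null sets,

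$$e_y\le1/c,\qquad Fe_y\ge c,\qquad c\pi/(1+c)\le\pi_0\le\min(\pi,1/c).$$

Put $\kappa(y,y')=F(e_ye_{y'})$ and $m(y)=F(e_y\pi_0)$. Since $\pi_0>0$ almost everywhere, the first two bounds imply $\inf m>0$.

On $L^2(\mathcal Y_0,\nu)$, consider the quadratic form

$$\tfrac12\iint(g(y)-g(y'))^2\kappa\,d\nu\,d\nu=\int mg^2d\nu-\iint g(y)g(y')\kappa\,d\nu\,d\nu.\tag{3.6}$$

Its operator is a compact perturbation of multiplication by $m$, so zero is an isolated point of its spectrum. If (3.6) vanishes, then for almost every $x$ the function $g$ is almost everywhere constant on $\{y:e_y(x)>0\}$. By (B)(iii), $g$ is then constant. Hence (3.6) is at least $\lambda_0\int g^2d\nu$ for centered $g$, with $\lambda_0>0$.

On the other hand, inserting $f(x)$ between $g(y)$ and $g(y')$ bounds (3.6) by

$$(2/c)\,E\big[\Delta(f(X)-g(Y))^2;\ Y\in\mathcal Y_0\big].$$

This proves the last assertion.

Now let $\eta=\frac12\min(\lambda_0,\inf m)$ and

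$$\mathcal Y_n=\{y\in\mathcal Y_0:\tilde F(e_y\pi_0)\ge m(y)-\eta\}.$$

The quantity $\tilde F(e_y\pi_0)$ is an average of independent variables in $[0,1/c]$. So $P(y\notin\mathcal Y_n)$ is exponentially small, uniformly in $y$. This bounds $\nu(\mathcal Y_0\setminus\mathcal Y_n)$. Omitting the $l$th summand also shows that, w.h.p., every $Y_l$ in $\mathcal Y_0$ belongs to $\mathcal Y_n$.

On $\mathcal Y_n$ we have $c\eta\le\tilde Fb_y\le\tilde F1/c$. Sampled windows outside $\mathcal Y_0$ occur only if $p=2$, and Lemma 3.1(c) covers them.

Put $\tilde\kappa(y,y')=\tilde F(e_ye_{y'})\le\tilde F1/c^2$. By (A), $\tilde\kappa\to\kappa$ in $L^2(\nu\otimes\nu)$ in probability. Take $g$ centered on $\mathcal Y_n$ and extend it by zero. Comparing the right side of (3.6) term by term with its counterpart for $\tilde\kappa$ gives

$$\tfrac12\iint_{\mathcal Y_n\times\mathcal Y_n}(g(y)-g(y'))^2\tilde\kappa\,d\nu\,d\nu\ge(\lambda_0-\eta-o_P(1))\int_{\mathcal Y_n}g^2d\nu,$$

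uniformly in $g$. Inserting $f(x)$ as before proves (3.5). □

**Lemma 3.4.** *Under (A) and (B), the function $\xi$ in (1.5) exists and is unique. It has the form $F(h\mid Z)-F(h\mid Y)$, where $h\in L^1(F)$ and both terms belong to $L^2(P)$. Moreover,*

$$\int\xi(z)\Pi(x,dz)=\varphi(x)-F\varphi\qquad\text{for $F$-almost all }x.\tag{3.7}$$

**Proof.** For bounded $g$, let $\|g\|^2=E[F(g\mid Z)^2]\ge\mu g^2$. By (A) and the Cauchy–Schwarz inequality, $F|g|+F|\varphi g|\le C\|g\|$. Each $a_z$ and each $b_y$ is bounded. Thus the completion $\mathbb H$ under this norm consists of functions in $L^1(F)$, for which $F(\cdot\mid Z)$ and $F(\cdot\mid Y)$ keep their meaning.

Subtract a constant from $g\in\mathbb H$ so that $E[F(g\mid Y);Y\in\mathcal Y_0]=0$. Lemma 3.3 bounds $E[F(g\mid Y)^2;Y\in\mathcal Y_0]$ by $CE(Sg)^2$. The same bound follows for $E[F(g\mid Z)^2;Y\in\mathcal Y_0]$. By Jensen's inequality and (B)(ii),

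$$E[F(g\mid Z)^2;Y\notin\mathcal Y_0]\le E[g(X)^2;Y\notin\mathcal Y_0]\le c^{-1}E[\Delta g(X)^2;Y\in\mathcal Y_0].\tag{3.8}$$

Consequently,

$$\|g\|^2\le CE(Sg)^2.\tag{3.9}$$

So $S\mathbb H$ is closed, and $Sg\mapsto\operatorname{Cov}_F(\varphi,g)$ is a bounded functional on it. The Riesz theorem gives $\xi=Sh$. Since $E[\xi\mid Y]=0$, the left side of (1.5) equals $E[\xi g(X)]$. This proves (3.7). □

We now derive the rate of convergence. Fix $\epsilon>0$. Let $\mathcal C_\epsilon$ be the set of candidates $F'$ with $F'b_l\ge\epsilon$ for every nonempty record. Write

$$F'=\rho\tilde F/t,\qquad\rho=1+u,\qquad t=\tilde F\rho,$$

and fix the scale of $\rho$ by requiring $\int_{\mathcal Y_n}u_Y\,d\nu=0$. Consider the inequality

$$P_n'[1/\rho_Z-1/\rho_Y]\le0.\tag{3.10}$$

Every solution of (1.3) satisfies it with equality, as is seen by taking $f=1/\rho$.

**Lemma 3.5.** *There is a function $\psi$ as in Lemma 3.2, with $\psi'(0)=-1$, such that, uniformly over the $F'\in\mathcal C_\epsilon$ satisfying (3.10),*

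$$\mathcal E(u)=O_P(\varepsilon_n),\qquad P_n'\big|1/\rho_V-1-\psi(u_V)\big|=O_P(\varepsilon_n),\tag{3.11}$$

$$t=1+o_P(1),\qquad\min_lF'b_l\ge c_1-o_P(1).\tag{3.12}$$

**Proof.** We first bound $t$. The number $1/t$ is the $\nu$-average of $F'b_y/\tilde Fb_y$ over $\mathcal Y_n$, so it is bounded above by Lemma 3.3. Hoeffding's inequality and a union bound show that

$$(P_n-P)[b_Y(x);Y\in\mathcal Y_0]=o_P(1),$$

uniformly over the exact values $x$. Integrating with respect to $F'$ and using Lemma 3.1(b) gives

$$\int_{\mathcal Y_n}F'b_y\,\nu(dy)\ge\epsilon\,\nu(\mathcal Y_0)-o_P(1).$$

Hence, w.h.p., the scale is well defined and $1/C\le t\le C$. It follows that $\tilde F|u|\le C$ and that $|u_Y|\le C_1$ on $\mathcal Y_n$. Also $\rho_Y\ge\epsilon_1$ at the nonempty records. Here $C_1$ and $\epsilon_1\in(0,1)$ are constants.

Put $J(u)=\tilde P[H(u_Z-u_Y);Y\in\mathcal Y_n]$. We claim that

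$$\mathcal E(u)\le CJ(u)+O_P(n^{-1}).\tag{3.13}$$

Apply (3.5) with $g=u_Y$ and with $f$ equal to $u$ clipped to $[-C_1,C_1]$. On $\mathcal Y_n$ we have $(f-g)^2\le CH(u-g)$. Therefore $\tilde P[u_Y^2;Y\in\mathcal Y_n]\le CJ(u)$, and the contribution of $\mathcal Y_n$ to $\mathcal E(u)$ is at most $CJ(u)$. The contribution of $\mathcal Y_0\setminus\mathcal Y_n$ is at most $c^{-1}\tilde F|u|\,\nu(\mathcal Y_0\setminus\mathcal Y_n)=O_P(n^{-1})$. Finally, (3.8) remains valid with $\tilde P$ and $H$ in place of $P$ and the square. So the complement of $\mathcal Y_0$ contributes at most $c^{-1}$ times as much as $\mathcal Y_0$. This proves (3.13).

Let $\psi(x)=(1+x)^{-1}-1$ for $x\ge\epsilon_1-1$. On $[-1,\epsilon_1-1]$, let $\psi$ be the second-order Taylor polynomial of this function at $\epsilon_1-1$. Extend it to the left so that Lemma 3.2 applies. On $(-1,\infty)$, $\psi$ is convex and $\psi(x)\le(1+x)^{-1}-1$. Thus

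$$r_n=P_n'[1/\rho_Z-1-\psi(u_Z)]$$

has a nonnegative integrand. The corresponding integrand for $Y$ vanishes.

By (3.10), Lemma 3.1(b) and Lemma 3.2(b) with $f=1$,

$$r_n+\tilde P[\psi(u_Z)-\psi(u_Y)]\le2\delta\,\mathcal E(u)+O_P(\varepsilon_n).$$

We may subtract $\psi'(u_Y)(u_Z-u_Y)$ from the integrand, since it has $\tilde P$-integral zero. The new integrand is nonnegative by convexity. On $\mathcal Y_n$ it is at least $H(u_Z-u_Y)/C$, because $\psi''$ is bounded away from zero on $[-1,C_1+1]$. By (3.13), a sufficiently small $\delta$ yields (3.11).

By (A), $n^{-1}\sum\Delta_i/\pi^2(X_i)=O_P(1)$ and $\max_i\Delta_i/\pi(X_i)=o_P(n^{1/2})$. Splitting at $|u|=1$ and using (3.1) gives

$$\tilde F|u|=O_P(\varepsilon_n^{1/2})+o_P(n^{1/2}\varepsilon_n)=o_P(1).$$

Hence $t\to1$, and $\tilde F(ub_y)\to0$ uniformly on $\mathcal Y_0$. If $p=2$, then (3.1), (3.11), Lemma 3.1(c) and the Cauchy–Schwarz inequality also give

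$$\sum_i\Delta_iu^2(X_i)=O_P(1),\qquad\max|\tilde F(uk)|=o_P(1),\tag{3.14}$$

where the maximum is over the sampled cells and windows. In either case, (3.12) follows from $tF'b_l=\tilde Fb_l+\tilde F(ub_l)$. □

**Proof of Theorem 1.1.** (a) Take $\epsilon=c_1/2$. W.h.p., $\mathcal C_\epsilon$ contains $\tilde F/\tilde F1$. On the closure of $\mathcal C_\epsilon$, the likelihood is continuous, and it vanishes if any exact value has mass zero. So it has a maximizer $F_n\in\mathcal C_\epsilon$.

Since $\mathcal C_\epsilon$ is convex, the derivative of $\log L$ at $F_n$ towards $\tilde F/\tilde F1$ is nonpositive. This is (3.10). By (3.12), w.h.p. no constraint is active at $F_n$. Hence $F_n$ solves (1.3), and it is nondegenerate.

(b) It suffices to argue on the event $F_n\in\mathcal C_\epsilon$ for fixed $\epsilon$. Let $\rho$, $u$ and $t$ belong to $F_n$. With $h$ from Lemma 3.4, put $\zeta_V=F(h\mid V)$, so that $\xi=\zeta_Z-\zeta_Y$. Both terms lie in $L^p$. For $p>2$, this holds because $\zeta_Y$ is bounded.

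If $p=\infty$, let $M\ge1$ be a constant bound for both terms. Otherwise, choose $M=M_n=o(n^{1/p})$, with $M/n^{1/p}$ tending to zero so slowly that

$$E\big[|\zeta_V|^p;\ |\zeta_V|>M\big]=o(M^p/n).\tag{3.15}$$

In all cases, $M\varepsilon_n=o(n^{-1/2})$. Write $\approx$ for equality up to $O_P(M\varepsilon_n)$. Put

$$h'=h1_{\{|h|\le M\}},\qquad\tilde\zeta_V=\tilde F(h'\mid V),\qquad\Lambda(g)=P_ng-\tilde P[\rho(X)g].$$

We shall show that $\Lambda(\xi)\approx0$.

*Step 1: $\Lambda(\tilde\zeta_Z)\approx\Lambda(\tilde\zeta_Y)$.* Equation (1.3) with $f=h'/\rho$ says that $P_n'[\tilde\zeta_V/\rho_V]$ is the same for $V=Z$ and $V=Y$. We have $|\tilde\zeta_V|\le M$ and $|\psi(x)+x|\le CH(x)$. By (3.11) and Lemmas 3.1(b) and 3.2(b),

$$\begin{aligned}P_n'[\tilde\zeta_V/\rho_V]&\approx P_n\tilde\zeta_V+P_n[\tilde\zeta_V\psi(u_V)]\\&\approx P_n\tilde\zeta_V+\tilde P[\tilde\zeta_V\psi(u_V)]\\&\approx P_n\tilde\zeta_V-\tilde P[\tilde\zeta_Vu_V]=\Lambda(\tilde\zeta_V)+\tilde Ph'(X).\end{aligned}$$

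The last term does not depend on $V$, which proves the claim.

*Step 2: $\Lambda(\tilde\zeta_V)\approx\Lambda(\zeta_V)$.* Let $\zeta_V'=\zeta_V1_{\{|\zeta_V|\le M\}}$. By (3.15), $P_n(\zeta_V-\zeta_V')=0$ w.h.p., and $\tilde P|\zeta_V-\zeta_V'|=O_P(M/n)$. By (3.1) and (3.11), $\max\rho=O_P(n\varepsilon_n)$. Hence $\Lambda(\zeta_V)\approx\Lambda(\zeta_V')$.

Put $d=(\tilde\zeta_V-\zeta_V')/(2M)$, so that $|d|\le1$. By Lemma 3.2(a) and the inequality $|dx|\le d^2+3H(x)$,

$$|\Lambda(d)|\le|(P_n-\tilde P)d|+\tilde P|du_V|\le2\tilde Pd^2+O_P(\varepsilon_n).$$

It remains to prove that $\tilde Pd^2=O_P(\varepsilon_n)$.

For $V=Z$, the function $d$ vanishes on the exact records. The set where $\tilde Fk\notin[1/2,2]$ or $|\zeta_V|>M$ has $\tilde P$-measure $O_P(\varepsilon_n)$, by Lemma 3.1(a) and (3.15). Off this set,

$$d\cdot\tilde Fk=(\tilde F-F)\Big(k\,\frac{h'-\zeta_V'}{2M}\Big)-\frac{F(k(h-h'))}{2M}.$$

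Lemma 3.1(a) handles the first term. The second vanishes if $p=\infty$.

For $p<\infty$, put $g=|h-h'|/M$ and $\tau=k/\pi$, so that $F(kg)=\mu(\tau g)$. By (3.15), $\mu g^2\le\mu g^p\le1/n$ for large $n$. Let $q=p/(p-1)$. Then $q\le2$ and $q-1\le s$. By Hölder's inequality,

$$\begin{aligned}1\wedge\{\mu(\tau g)\}^2&\le2\{\mu(\tau g;\tau\le n)\}^2+2\{\mu(\tau g;\tau>n)\}^q\\&\le2n^{-1}\mu(\tau^2;\tau\le n)+2n^{1-q}\mu(\tau^q;\tau>n)\\&\le2F\big(k\min\{\tau/n,(\tau/n)^s\}\big).\end{aligned}$$

By (3.2), the $R$-integral of the last expression is at most $2\varepsilon_n$. This completes Step 2.

The two steps give $\Lambda(\xi)\approx0$. By (3.7),

$$\tilde P[\rho(X)\xi]=\tilde F\big(\rho(\varphi-F\varphi)\big)=t(F_n\varphi-F\varphi).$$

Since $t\to1$ and $P_n\xi=O_P(n^{-1/2})$, assertion (b) follows.

(c) In each case, $\log L$ is concave after a smooth reparametrization. If $Y$ is constant, normalize the masses by $F'b=1$. If there is no censoring, use their logarithms.

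In the third case, let $x_1<\dots<x_m$ be the distinct exact values. Put $\lambda_j=-\log\{F'(x_j,\infty)/F'[x_j,\infty)\}$ for $j<m$, and $\lambda_m=\infty$. A record whose cell or exact value covers precisely $x_i,\dots,x_{i'}$ contributes the concave function

$$-\sum_{j:\,Y\le x_j<x_i}\lambda_j+\log\big(1-e^{-\lambda_i-\dots-\lambda_{i'}}\big).$$

Thus the solutions are the maximizers, and they form a connected set. By (a) and (3.12), w.h.p. this set meets $\mathcal C_{c_1/2}$, and all its members there lie in $\mathcal C_{3c_1/4}$. By connectedness, it is contained in $\mathcal C_{c_1/2}$. □

**Proof of Corollary 1.1.** Case (i) is (C) with $p=2$.

For (ii), let $wF$ be the law of $X$ under $P$, so that $w\ge\pi$. Define

$$Ug=g-Eg(X)-E[Sg\mid X].$$

This operator is self-adjoint on $L^2(wF)$, and its quadratic form is $\operatorname{Var}g(X)-E(Sg)^2\ge0$. By (3.9) and the lower bound on $P(\Delta=1\mid X)$, its $L^2$-norm is less than one. Its $L^\infty$-norm is at most 4. By the Riesz–Thorin theorem, its $L^p$-norm is less than one for some $p\in(2,q]$.

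Center $h$ so that $Eh(X)=0$. Then (3.7) reads $h-Uh=(\varphi-F\varphi)/w$. The right side lies in $L^p(wF)$. The Neumann series gives $h\in L^p(wF)$, and hence $\xi\in L^p$.

In case (iii), $Ug=E[(1-\Delta)(g(X)-F(g\mid Z))\mid X]$. This has $L^\infty$-norm at most $2(1-\inf\pi)<1$. So $\xi$ is bounded, and (C) holds with $p=\infty$. □

**Proof of Corollary 1.2.** Theorem 1.1 gives the finite-dimensional limits. For tightness, write

$$t(F_n\varphi-F\varphi)=(\tilde F-F)\varphi+\tilde F(u\varphi)-(t-1)F\varphi.$$

By (3.14), uniformly in $\varphi$,

$$n^{1/2}|\tilde F(u\varphi)|\le O_P(1)\,\|\Delta\varphi/\pi\|_{L^2(P_n)}.$$

In particular, $t-1=O_P(n^{-1/2})$. As $\varphi$ ranges over the indicators of lower orthants, the functions $\Delta\varphi/\pi$ form a VC class with square-integrable envelope. This class is Donsker, and its empirical $L^2$-distances converge uniformly to the true ones. So all three terms, multiplied by $n^{1/2}$, are asymptotically equicontinuous. □

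**Proof of Corollary 1.3.** By Lemma 3.1(c), (3.12) and (3.14), w.h.p. no record is empty, $F_nb\to1$, and $F_na_l\to1$ uniformly in $l$. Put

$$D(x)=\frac1n\sum_{\Delta_l=1}\frac{1_{\{X_l=x\}}}{F_n\{X_l\}}+\frac1n\sum_{\Delta_l=0}\frac{a_l(x)}{F_na_l}.$$

By (1.3), $D=b/F_nb$ at the exact values. By the Glivenko–Cantelli assumption, w.h.p. $D<b/F_nb$ at all other points. For any distribution $F'$, the inequality $\log x\le x-1$ gives

$$\frac1n\log\frac{L(F')}{L(F_n)}\le\frac{F_nb}{F'b}\int D\,dF'-1\le0.$$

Equality forces $F'$ to be carried by the exact values and to be proportional to $F_n$ there. Hence it forces $F'=F_n$. □

**Proof of Theorem 1.2.** In both constructions, the sample space is a union of disjoint intervals, called blocks, and every cell lies within a block. By (1.3), the $F_n$-mass of a block is its share of the nonempty records. On a union of blocks, the normalized restriction of $F_n$ solves (1.3) for the records from that union.

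First let $p=\infty$. Choose $\theta\in(1,2)$ with $\theta(1-r)>1$. Give the $j$th block mass $w_j\propto j^{-\theta}$. Report each value exactly or as its block, with probability $1/2$ each. Let $\varphi$ be the indicator of the first block. Then (A) holds, $\xi=\varphi-w_1$ is bounded, and $ET^r\le C\sum w_j^{1-r}<\infty$.

Count the blocks that contain just one record, a censored one. This count has mean of order $n^{1/\theta}$. By the Efron–Stein inequality, its variance is $O(n)$. So w.h.p. the number of empty records is at least $n^{1/\theta}/C$. The block formula then gives $n^{1/2}(F_n\varphi-w_1)\to\infty$ in probability.

Now let $p<\infty$. Choose

$$\max(r,\tfrac12)<\theta<\tfrac12+\tfrac1p,\qquad\theta-\tfrac12<\kappa<\tfrac1p,$$

and a rapidly increasing sequence of integers $n_j$. The $j$th block consists of adjacent intervals $I_j$ and $I_j'$, with masses $n_j^{-\theta}$ and $n_j^{-1}$. Its values are reported as follows:

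- Any value is reported as the whole block with probability $1/2$.
- A value in $I_j'$ is otherwise reported exactly.
- A value in $I_j$ is reported exactly with probability $n_j^{\theta-1}$, and as $I_j$ with the remaining probability.

The rest of the mass lies in one further block, where all records are exact.

Let $h=n_j^\kappa$ on $I_j'$ and $h=0$ elsewhere. Put $\varphi(x)=E[F(h\mid Z)\mid X=x]\ge0$. Then $\xi=F(h\mid Z)-Fh$. The contributions of the $j$th block to $\int dF/\pi$, $\int\varphi^2/\pi\,dF$, $E|F(h\mid Z)|^p$ and $ET^r$ are at most constant multiples of

$$n_j^{1-2\theta},\qquad n_j^{2\kappa-1},\qquad n_j^{\kappa p-1},\qquad n_j^{r-\theta},$$

respectively. All four sequences are summable.

Take $n=n_j$. With probability bounded away from zero, there is no exact value in $I_j$, there is one in $I_j'$, and at least $n^{1-\theta}/4$ records report the whole block. On this event, $F_n(I_j')\ge n^{-\theta}/4$. Since $\varphi\ge n^\kappa/2$ on $I_j'$, this block contributes at least $n^{\kappa-\theta}/8$ to $F_n\varphi$.

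The blocks with index at least $j$ contribute only $O(n^{\kappa-1})$ to $F\varphi$. On the first $j-1$ blocks, $T$ is bounded, so Theorem 1.1 applies to their union. We may therefore choose $n_j$ so large that, with probability at least $1-1/j$, their contribution to $F_n\varphi-F\varphi$ exceeds $-n^{-1/2}\log n$. Since $\kappa-\theta>-1/2$, the sequence $n^{1/2}(F_n\varphi-F\varphi)$ is not bounded in probability. □
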